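\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{The limit law of word length for random walks\\ on Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fluctuations of the word length, in the standard generators, of every finitely supported irreducible random walk on Thompson's group $F$. After subtracting the linear drift and dividing by $\sqrt n$, the length converges in law. The limit is Gaussian if and only if both coordinates of the abelianized walk have non-zero mean. In particular, the Central Limit Theorem fails for the simple random walk: its limit is the sum of a Gaussian variable and two Pitman transforms of Brownian motion. The proof identifies the leading term, of order $\sqrt n$, in the cancellation between consecutive pieces of the walk.
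\end{abstract}

\section{Introduction}

The subject of this paper is the distance travelled by a random walk on Thompson's group $F$. We realize $F$ as the group of piecewise affine homeomorphisms of $\R$ that have finitely many breakpoints, all in $\D=\Z[1/2]$, have slopes in $2^{\Z}$, and are integer translations near $\pm\infty$. The standard generators are
$$x_0(x)=x-1,\qquad
x_1(x)=\begin{cases}x&\text{if }x\le0,\\ x/2&\text{if }0\le x\le2,\\ x-1&\text{if }x\ge2,\end{cases}$$
and $|g|$ denotes the word length in these generators. Define homomorphisms $\varphi_1,\varphi_2:F\to\Z$ by
$$g(x)=x+\varphi_1(g)\ \text{ near }-\infty,\qquad g(x)=x-\varphi_2(g)\ \text{ near }+\infty .$$
Together they give the abelianization of $F$. In the usual model on $[0,1]$ they are, up to sign, the base $2$ logarithms of the slopes at the two endpoints.

Let $\mu$ be a finitely supported probability measure whose support generates $F$ as a semigroup. Let $X_1,X_2,\dots$ be independent with law $\mu$, and put $Z_n=X_n\cdots X_1$. The order of multiplication does not affect the law of $Z_n$.

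It is known that $|Z_n|$ grows linearly. We settle the question of whether it satisfies a Central Limit Theorem.

\begin{theo}\label{theo:intro}
There is $\ell>0$ such that $(|Z_n|-\ell n)/\sqrt n$ converges in law, with its first two moments, to a non-constant random variable. Moreover:
\begin{enumerate}
\item The limit is Gaussian if and only if $\E[\varphi_1(X_1)]\ne0$ and $\E[\varphi_2(X_1)]\ne0$.
\item If $\mu$ is symmetric, the limit is
$$\sigma\mathcal N+\sum_{j=1}^2a_j\Big(2\max_{[0,1]}W_j-W_j(1)\Big)$$
for some $\sigma,a_1,a_2>0$. Here $(W_1,W_2)$ is a planar Brownian motion with the covariance of $(\varphi_1(X_1),\varphi_2(X_1))$, and $\mathcal N$ is an independent standard Gaussian variable.
\end{enumerate}
\end{theo}

By Pitman's theorem \cite{Pit}, each term of the last sum has the law of the norm of an isotropic Gaussian vector in $\R^3$. Theorem \ref{theo:main} gives the limit for every $\mu$, as well as the second term in the expansion of $\E|Z_n|$. The measure need not be supported on the standard generators. The metric, however, is the standard one throughout, and we make no claim about other word metrics.

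\medskip
{\bf Context}

Central Limit Theorems for word length are known for free groups \cite{SS}, for non-elementary hyperbolic groups \cite{BQ}, and for acylindrically hyperbolic groups \cite{MS}. There is also one for irreducible non-elementary actions on finite-dimensional CAT(0) cube complexes \cite{FLM}. In all these settings the group contains a non-abelian free subgroup. Thompson's group $F$ has none \cite{BS}, so these theorems say nothing about it.

The rate of escape on $F$ was studied numerically in \cite{BCW}. Kaimanovich \cite{Kai} proved that the walks considered here have non-trivial Poisson boundary, which implies $\ell>0$; see also Mishchenko \cite{Mis}. To our knowledge, neither a limit law nor the order of the fluctuations of $|Z_n|$ was known for any of these walks.

Exact formulas for $|g|$ were found by Fordham \cite{For} and by Belk and Brown \cite{BB}. We use the second one. Farley \cite{Far} observed that the number of carets of $g$ is the size of the symmetric difference of a set and its translate by $g$. We extend this description to the word length, up to a remainder that is negligible along the walk.

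\medskip
{\bf Deviations of order $\sqrt n$}

Mathieu and Sisto \cite{MS} showed that a functional of independent variables is asymptotically Gaussian when its defect of additivity is bounded in $L^2$. Their dyadic argument tolerates defects of order $n^\beta$ with $\beta<1/2$, as in Le Gall's work on the range of a random walk \cite{LG}. For a symmetric walk on $F$, the defect of the word length has order exactly $\sqrt n$.

The reason is visible in the action on $\R$. A point far to the left is simply translated by the one-dimensional walk $\varphi_1(Z_k)$. If that walk is centred, then at time $n$ about $\sqrt n$ unit intervals on the left have come from a neighbourhood of the origin and will be back there before time $2n$. Each of them causes, on average, the same positive amount of cancellation. The number of these intervals is itself the defect of a simple functional, the running maximum of $\varphi_1(Z_k)$. The same holds on the right. Subtracting suitable multiples of the running maxima from the length therefore leaves a functional with a small defect, which is asymptotically Gaussian.

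\medskip
{\bf Organization of the paper}

Part \ref{part:using} contains the general probabilistic statements. Part \ref{part:getting} is about $F$. In Section \ref{sec:length} we rewrite the word length, and in Section \ref{sec:green} we estimate Green functions for the action on $\D$. Section \ref{sec:dev} proves the bound on the defect, Theorem \ref{theo:dev}. Section \ref{sec:rem} deals with the remainder and the rate of escape. The pieces are assembled in Part \ref{part:concl}.

The letter $c$ denotes a positive finite constant that may change from line to line. From Section \ref{sec:green} on, it depends only on $\mu$.

\part{Using deviation bounds}\label{part:using}

\section{Almost additive functionals}

In this section $(X_k)$ is any i.i.d.\ sequence and $\theta$ is the shift. A {\bf functional} is a sequence of square integrable variables $R_n=R_n(X_1,\dots,X_n)$ with $R_0=0$. Its {\bf defect} is
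$$\Delta_{n,m}R=R_n+R_m\circ\theta^n-R_{n+m}.$$

\subsection{A joint Central Limit Theorem}

The next statement adapts the Central Limit Theorem for defective cocycles of \cite{MS}.

\begin{prop}\label{prop:clt}
Assume that $\|\Delta_{n,m}R\|_2\le c(n+m)^\beta$ for some $\beta\in[0,1/2)$. Let $S_n=\sum_{k\le n}\varphi(X_k)$, where $\varphi$ is bounded with values in $\R^2$. Then $\E R_n=\ell n+O(n^\beta)$ for some $\ell$, and there is a possibly degenerate Brownian motion $(W_0,W_1,W_2)$ such that
$$\Big(\frac{R_n-\ell n}{\sqrt n},\ \Big(\frac{S_{\lfloor nu\rfloor}-\E S_{\lfloor nu\rfloor}}{\sqrt n}\Big)_{0\le u\le1}\Big)\ \Longrightarrow\ \big(W_0(1),(W_1,W_2)\big).$$
The variables $(R_n-\ell n)^2/n$ are uniformly integrable.
\end{prop}

\begin{proof}
For $b$ a power of $2$, write $n=kb+r$ with $0\le r<b$ and set
$$A_b(n)=\sum_{i<k}R_b\circ\theta^{ib}+R_r\circ\theta^{kb}.$$
If $b>n$ then $A_b(n)=R_n$. If $b\le n$ then $A_b(n)-A_{2b}(n)$ is a sum of at most $n/b$ independent defects, each of $L^2$ norm at most $cb^\beta$. Summing over the scales $b,2b,4b,\dots$ gives
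\begin{equation}\label{eq:approx}
\operatorname{Var}\big(R_n-A_b(n)\big)\le c\,nb^{2\beta-1},\qquad \big|\E[R_n-A_b(n)]\big|\le c\,nb^{\beta-1}.
\end{equation}
By the second bound, all limit points of $\E R_n/n$ are within $cb^{\beta-1}$ of $\E R_b/b$. Hence $\E R_n/n$ has a limit $\ell$. Summing the inequality $|\E R_{2n}/(2n)-\E R_n/n|\le cn^{\beta-1}$ along $n,2n,4n,\dots$ yields $\E R_n=\ell n+O(n^\beta)$.

For fixed $b$, apply Donsker's theorem to the i.i.d.\ vectors $(R_b,S_b)\circ\theta^{ib}$. This gives the stated convergence with $A_b(n)-\E A_b(n)$ in place of $R_n-\ell n$, and with covariance matrix $\Sigma_b=\operatorname{Cov}(R_b,S_b)/b$. Second moments converge too, so the squares are uniformly integrable. By the first bound in \eqref{eq:approx}, $\Sigma_b$ converges as $b\to\infty$, and the normalized error of the approximation tends to $0$ in $L^2$ uniformly in $n$. Both conclusions follow.
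\end{proof}

\subsection{Lower bound on the variance}

The idea of using the fluctuations of the number of trivial increments is also taken from \cite{MS}. Suppose that the $X_k$ take values in a group and that $0<\P[X_b\cdots X_1=id]<1$. Cut time into blocks of length $b$, and call a block {\bf null} if its product is $id$.

\begin{lm}\label{lm:nondeg}
Assume that deleting all null blocks from $X_1,\dots,X_{kb}$ changes the value of $R$ by at most a constant independent of $k$. If $\ell\ne0$, then $(R_n-\ell n)/\sqrt n$ does not tend to $0$ in probability.
\end{lm}

\begin{proof}
Let $k'=k+\lfloor\sqrt k\rfloor$. The numbers of non-null blocks among $k$ blocks and among $k'$ blocks are binomial, and the total variation distance between their laws stays bounded away from $1$. Given their number, the non-null blocks are i.i.d. So we can couple two samples, of lengths $kb$ and $k'b$, to have the same sequence of non-null blocks with probability bounded below. On that event the two values of $R$ differ by $O(1)$, whereas $|\ell k'b-\ell kb|$ has order $\sqrt k$.
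\end{proof}

\subsection{Non-Gaussian limits}

\begin{lm}\label{lm:nongauss}
Let $W=(W_0,W_1,W_2)$ be a Brownian motion and let $J\subset\{1,2\}$ be non-empty. Assume that $\kappa_j>0$ and $\operatorname{Var}W_j(1)>0$ for $j\in J$. Then $\xi=W_0(1)+\sum_{j\in J}\kappa_j\max_{[0,1]}W_j$ is neither Gaussian nor constant.
\end{lm}

\begin{proof}
The variable $\xi$ is the maximum over $u\in[0,1]^J$ of the centred Gaussian variables $Y_u=W_0(1)+\sum_j\kappa_jW_j(u_j)$. Let $v=\max_u\operatorname{Var}Y_u$. Then $\xi$ is $\sqrt v$-Lipschitz in Cameron--Martin directions. Its Wiener chaos components $\xi_k$ therefore satisfy $\sum_kk\|\xi_k\|_2^2\le v$.

Now $\xi(W)+\xi(-W)=\sum_j\kappa_j(\max W_j-\min W_j)$ is not constant, so $\xi_k\neq0$ for some $k\ge2$. Thus $0<\operatorname{Var}\xi<v$. On the other hand $\P[\xi>x]\ge\P[\sqrt v\,\mathcal N>x]$ for all $x$. No Gaussian law of variance less than $v$ has such a tail.
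\end{proof}

\part{Getting deviation bounds}\label{part:getting}

\section{Word length in $F$}\label{sec:length}

We use two elementary properties of $F$, see \cite{CFP}. It acts transitively on increasing pairs of points of $\D$. Also, any increasing affine map between two of the standard intervals defined below extends to an element of $F$.

\subsection{The formula of Belk and Brown}

A {\bf standard interval} is an interval $[p2^{-k},(p+1)2^{-k}]$ with $p\in\Z$ and $k\ge0$. Given $g\in F$, call a standard interval regular if $g$ maps it affinely onto a standard interval. The reduced forest diagram of $g$ is described as follows.

The {\bf leaves} of $g$ are the maximal regular intervals. They tile $\R$, and their images are the leaves of $g^{-1}$. Their endpoints are the {\bf spaces} of $g$. The {\bf carets} of $g$ are the finitely many standard intervals that are not regular. The {\bf support} of the diagram is the smallest interval that contains $[0,1]$, $g^{-1}[0,1]$, the carets of $g$, and the preimages of the carets of $g^{-1}$.

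Put $\Z_-=\{0,-1,-2,\dots\}$. A space $z$ receives the first of the following labels that applies:
\begin{itemize}
\item[] $\mathsf L$ if $z\in\Z_-$;\quad $\mathsf N$ if $z$ is the left endpoint of a caret;\quad $\mathsf R$ if $z\in\Z$;\quad $\mathsf I$ otherwise.
\end{itemize}
The point $gz$ is labelled in the same way, as a space of $g^{-1}$. The {\bf weight} of $z$ is read from these two labels:
$$\begin{array}{c|cccc}
&\mathsf L&\mathsf N&\mathsf R&\mathsf I\\\hline
\mathsf L&2&1&1&1\\
\mathsf N&1&2&2&2\\
\mathsf R&1&2&2&0\\
\mathsf I&1&2&0&0
\end{array}$$

\begin{theo}[Belk--Brown \cite{BB}]\label{theo:bb}
The length $|g|$ equals the total number of carets of $g$ and of $g^{-1}$, plus the sum of the weights of the spaces in the interior of the support.
\end{theo}

\subsection{Length as a symmetric difference}

Identify a standard interval with its increasing affine parametrization by $[0,1]$. Let $\mathcal E$ be the set of maps $g\circ e:[0,1]\to\R$ with $g\in F$ and $e$ standard. The group $F$ acts transitively on $\mathcal E$ by composition. For $z\in\D$, let $I_z$ be the longest standard interval with left endpoint $z$. Define
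$$\cM_0=\{e\in\mathcal E: e\text{ is standard}\},\qquad \cM_1=\{I_z:z\in\D\setminus\Z_-\}.$$
Let $\Omega=\mathcal E\times\{0,1\}$, with $F$ acting on the first factor, and let $\cM=(\cM_0\times\{0\})\cup(\cM_1\times\{1\})$. The interval and the endpoints of $\omega\in\Omega$ are those of its first component. Set
$$D(g)=\{\omega\in\Omega:\one_\cM(g\omega)\ne\one_\cM(\omega)\},\qquad q(g)=\#D(g).$$
Finally, let $\rho_1(g)$ and $\rho_2(g)$ be the numbers of spaces in the interior of the support that have labels $(\mathsf L,\mathsf L)$ and $(\mathsf R,\mathsf R)$ respectively. The three functions $q,\rho_1,\rho_2$ are invariant under $g\mapsto g^{-1}$.

\begin{prop}\label{prop:length}
For every $g\in F$ we have $|g|=q(g)+2\rho_1(g)+2\rho_2(g)$.
\end{prop}

\begin{proof}
The copy $\mathcal E\times\{0\}$ contributes to $q(g)$ the number of carets of $g$ and $g^{-1}$. Sort the elements of $D(g)$ in the other copy by their left endpoint $z\in\D$. The number of those with left endpoint $z$ is
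\begin{itemize}
\item $1$ if exactly one of $z,gz$ lies in $\Z_-$;
\item $2$ if neither lies in $\Z_-$ and $g\circ I_z\ne I_{gz}$;
\item $0$ otherwise.
\end{itemize}
If $z$ is interior to a leaf, then $z,gz\notin\Z$ and $g\circ I_z=I_{gz}$, so this number is $0$. It is also $0$ for a space outside the interior of the support. Indeed, on the left we have $z,gz\in\Z_-$, and on the right $z$ and $gz$ are positive integers with $g\circ I_z=I_{gz}$.

Now let $z$ be a space with $z,gz\notin\Z_-$. Neither label is $\mathsf N$ exactly when the leaf starting at $z$ is $I_z$ and its image is $I_{gz}$. This is equivalent to $g\circ I_z=I_{gz}$. So for every space the number above equals the weight, except for the labels $(\mathsf L,\mathsf L)$ and $(\mathsf R,\mathsf R)$, where it is $0$ instead of $2$. Apply Theorem \ref{theo:bb}.
\end{proof}

In particular $q(g)\le|g|$. Since $hD(gh)$ is the symmetric difference of $D(h^{-1})$ and $D(g)$, we have
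\begin{equation}\label{eq:cocycle}
q(g)+q(h)-q(gh)=2\,\#\big(D(g)\cap D(h^{-1})\big).
\end{equation}

\section{Green function estimates}\label{sec:green}

\subsection{Levels}

Put
$$S^j_n=\varphi_j(Z_n),\qquad M^j_n=\max_{0\le k\le n}S_k^j,\qquad d_j=\E[S_1^j],\qquad J=\{j\in\{1,2\}:d_j=0\}.$$
Everything below applies equally to the walk $\check Z$ driven by $\check\mu(g)=\mu(g^{-1})$. Objects attached to that walk carry a check.

Fix an integer $K\ge2$ such that every $s$ in the support of $\mu$ or of $\check\mu$ has the following properties: it is a translation on $(-\infty,-K]$ and on $[K,\infty)$, it moves every point by at most $K$, and the intervals of the elements of $D(s)$ lie in $(-K,K)$. Let $\cF$ be the union of these sets $D(s)$. It is finite. Let $B\subset(-K,K)$ be the finite set formed by the endpoints of the elements of $\cF$ and by the integers in $(-K,K)$. Let $C=\D\cap[-K-1,K+1]$.

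We say that $\omega\in\Omega$ {\bf switches} at time $k$ if $\one_\cM(Z_{k+1}\omega)\ne\one_\cM(Z_k\omega)$. In that case $Z_k\omega\in\cF$. Hence at most $\#\cF$ elements switch at any given time $k$, and $Z_k$ sends their endpoints into $B$.

For $i\ge0$, a point $x\in\D$ has {\bf level} $(1,i)$ if $-K-i-1<x\le-K-i$, and level $(2,i)$ if $K+i\le x<K+i+1$. Let
$$\tau_i^j=\inf\{k\ge0:S^j_k\ge i\}.$$
Consider the points of level $(j,i)$ and those further out on the same side. Up to and including time $\tau^j_i$, the map $Z_k$ acts on them as the translation by $S^1_k$ if $j=1$, and by $-S^2_k$ if $j=2$. Before time $\tau_i^j$ they stay outside $(-K,K)$. At time $\tau^j_i$ the points of level $(j,i)$ are in $C$.

\subsection{Bounds in $\ell^2$}

Let $F$ act diagonally on $\D^p$, where $p\ge1$. For a function $h$ on $\D^p$, put $Ph(\mathbf y)=\sum_s\mu(s)h(s\mathbf y)$ and $G=\sum_{k\ge0}P^k$. We write $\|\cdot\|$ for the $\ell^2$ norm with respect to counting measure.

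\begin{lm}\label{lm:green}
Let $h\ge0$ be supported on $\{y_1\in C\}$. Then $\|\one_{\{y_1\in C\}}Gh\|\le c\|h\|$. If $h$ is supported on $\{y_1\in B\}$, then for every level $(j,i)$,
$$\|\one_{\{y_1\text{ has level }(j,i)\}}Gh\|\le c\|h\|.$$
\end{lm}

\begin{proof}
Write $\mathcal C=\{y_1\in C\}$. For $u\in\ell^2(\D^p)$ we have
$$\langle u,u-Pu\rangle=\tfrac12\sum_s\mu(s)\|u\circ s-u\|^2.$$
Choose $g_0,g_1\in F$ that map $C$ onto disjoint subsets of $C$. Writing them as products of elements of the support of $\mu$, we get $\|u\circ g_a-u\|^2\le c\langle u,u-Pu\rangle$ for $a=0,1$. The sets $g_0\mathcal C$ and $g_1\mathcal C$ are disjoint and contained in $\mathcal C$, so $\|\one_{\mathcal C}(u\circ g_a)\|\le\|\one_{\mathcal C}u\|/\sqrt2$ for at least one $a$. The triangle inequality gives
$$\|\one_{\mathcal C}u\|^2\le c\,\langle u,u-Pu\rangle.$$
Apply this to $u=\sum_k\lambda^kP^kh$, with $0<\lambda<1$ and $h\in\ell^2$. Since
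$$\lambda\langle u,u-Pu\rangle\le\langle u,u-\lambda Pu\rangle=\langle u,h\rangle\le\|\one_{\mathcal C}u\|\,\|h\|,$$
we obtain $\|\one_{\mathcal C}u\|\le c\|h\|/\lambda$. Letting $\lambda\to1$ proves the first claim.

If $y_1$ has level $(j,i)$, it cannot visit $B$ before $\tau=\tau^j_i$. Hence $Gh(\mathbf y)=\E[Gh(Z_\tau\mathbf y);\tau<\infty]$. The time $\tau$ does not depend on $\mathbf y$, and $Z_\tau$ maps the set of these $\mathbf y$ injectively into $\mathcal C$. Minkowski's inequality gives the second claim.
\end{proof}

For $x\in\D$ and an integer $t\ge0$, set $G_t(x)=\sum_{k\ge t}\P[Z_kx\in B]$.

\begin{lm}\label{lm:tail}
We have $\|\one_CG_t\|\le c(1+t)^{-1/3}$.
\end{lm}

\begin{proof}
The case $t=0$ is contained in Lemma \ref{lm:green}, so let $t\ge1$. Let $U$ be the first return kernel on $C$ of the chain $(Z_kx)_k$. By Lemma \ref{lm:green}, $\sum_iU^i$ is bounded on $\ell^2(C)$. Its square dominates $(i+1)U^i$ entrywise, so $\|U^i\|\to0$. By submultiplicativity, $\|U^i\|\le ce^{-i/c}$.

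For $x\in C$ let $0=T_0<T_1<\cdots$ be the times at which $Z_kx\in C$. Then $G_t=\sum_{i\ge1}u_i$ on $C$, where
$$u_i(x)=\P[t\le T_i<\infty,\ Z_{T_i}x\in B].$$
First, $\|u_i\|\le\|U^i\one_B\|\le ce^{-i/c}$.

Second, a point that leaves $C$ lands within distance $K$ of $C$ and is then translated until it returns. The return is a first passage of one of the walks $S^j$ to a height at most $K$. Such a passage time $\tau$ satisfies $\P[v\le\tau<\infty]\le cv^{-1/2}$: this is the classical bound if $d_j=0$, and the decay is exponential otherwise. Therefore $\P[t\le T_i<\infty]\le ci(t/i)^{-1/2}$ for every starting point in $C$, and likewise for $\check Z$. Reversing paths, we get
$$\|u_i\|\le\sum_{x\in C}u_i(x)=\sum_{b\in B}\P\big[t\le\check T_i<\infty\text{ for the chain }(\check Z_kb)_k\big]\le c\,i^{3/2}t^{-1/2}.$$
Summing the smaller of the two bounds over $i$ gives at most $ct^{-1/2}\log^{5/2}(2+t)$.
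\end{proof}

For $x$ of level $(j,i)$, let $L_t(x)=\#\{k\ge\tau^j_i+t:Z_kx\in B\}$. Its expectation is $\E[G_t(Z_\tau x);\tau<\infty]$ with $\tau=\tau_i^j$. Minkowski's inequality and Lemma \ref{lm:tail} give
\begin{equation}\label{eq:level}
\Big(\sum_{x\text{ of level }(j,i)}(\E L_t(x))^2\Big)^{1/2}\le c\,\P[\tau^j_i<\infty]\,(1+t)^{-1/3}.
\end{equation}

\begin{lm}\label{lm:quiet}
There are $\omega_+\in\cM$ and $\omega_-\notin\cM$, both in $\mathcal E\times\{0\}$, each of which has a positive probability of never switching. This holds for $Z$ and for $\check Z$.
\end{lm}

\begin{proof}
The functions $G_0$ and $\check G_0$ are square summable on the infinite set $C$. So some $x\in C$ has $G_0(x)<1$ and $\check G_0(x)<1$, and thus avoids $B$ forever with positive probability under either walk. Take $e$ standard with endpoint $x$, and take $g\ne id$ equal to the identity outside the interval of $e$. Set $\omega_+=(e,0)$ and $\omega_-=(g\circ e,0)$.
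\end{proof}

\section{The leading term of the defect}\label{sec:dev}

\begin{theo}\label{theo:dev}
There are constants $\kappa_j>0$, for $j\in J$, such that the functional
$$R_n=q(Z_n)-\sum_{j\in J}\kappa_jM^j_n$$
satisfies $\|\Delta_{n,m}R\|_2\le c(n+m)^{1/2-1/200}$ for all $n,m\ge1$.
\end{theo}

Seen from time $n$, the past and the future of the walk are independent walks driven by $\check\mu$ and $\mu$. By \eqref{eq:cocycle} and the identity $\Delta_{n,m}M^j=\min(M^j_n-S^j_n,\,M^j_m\circ\theta^n)$, the defect of $R$ has the law of
$$\Psi-\sum_{j\in J}\kappa_jN_j,\qquad\text{where}\quad\Psi=2\,\#\big(D(\check Z_n)\cap D(Z_m)\big),\quad N_j=\min(\check M^j_n,M^j_m),$$
and $Z,\check Z$ are independent. We keep this notation throughout the section, and we put $Z_{-k}=\check Z_k$ and $S^j_{-k}=\check S^j_k$.

Let $r=n+m$ and $\Lambda=\lceil\sqrt r\log r\rceil$. Let $\cG$ be the event that
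$$|S^j_{k'}-S^j_k-(k'-k)d_j|\le\Lambda\qquad\text{for }j=1,2\text{ and all }-n\le k\le k'\le m.$$
By Hoeffding's inequality, $\P[\cG^c]\le cr^{-10}$. Since $\Psi$ and $N_j$ are at most $cr$, the event $\cG^c$ is negligible in all the estimates below. On $\cG$ we have $N_j\le\Lambda$.

\subsection{A fourth moment bound}

\begin{lm}\label{lm:four}
We have $\|\Psi\|_4\le c\Lambda$.
\end{lm}

\begin{proof}
Let $A=\D\cap[-2K-\Lambda,2K+\Lambda]$. We claim that, on $\cG$, a trajectory $(Z_kx)_{-n\le k\le m}$ stays in $A$ between any two visits to $B$. Indeed, to go from $B$ to the left of $A$ and come back, it needs $S^1$ first to decrease by more than $\Lambda$ and then to increase by more than $\Lambda$. On $\cG$ the decrease is impossible if $d_1\ge0$, and the increase is impossible if $d_1\le0$. The right side is treated in the same way.

Call $k\ge0$ a good time for $x$ if $Z_kx\in B$ and $Z_lx\in A$ for $0\le l\le k$. Let $H(x)$ be the number of good times for $x$. An element counted by $\Psi$ switches for both walks, so on $\cG$ the claim gives $\Psi\le c\sum_xH(x)\check H(x)$. By independence and the Cauchy--Schwarz inequality,
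$$\E[\Psi^4;\cG]\le c\,\|f\|\,\|\check f\|,\qquad\text{where } f(\mathbf y)=\E\prod_{l=1}^4H(y_l)\text{ for }\mathbf y\in\D^4.$$

For $\mathbf y\in\D^p$, let $h_p(\mathbf y)$ be the expected number of tuples $k_1\le\dots\le k_p$ such that $k_l$ is good for $y_l$ for each $l$. Put $h_0=1$. Ordering the times gives $\|f\|\le24\|h_4\|$. The Markov property at time $k_1$ gives
$$h_p\le\one_{\{y_1\in A\}}\,G(\one_B\otimes h_{p-1}).$$
The set $A$ is covered by $C$ and at most $c\Lambda$ levels. By Lemma \ref{lm:green}, $\|h_p\|\le c\sqrt\Lambda\,\|h_{p-1}\|$. Hence $\|f\|\le c\Lambda^2$, and the same bound holds for $\check f$.
\end{proof}

\subsection{Main argument}

\begin{lm}\label{lm:one}
There are $\kappa_j>0$, for $j\in J$, depending only on $\mu$, such that
$$\Big\|\Psi-\sum_{j\in J}\kappa_jN_j\Big\|_1\le c\Lambda r^{-1/60}.$$
\end{lm}

\begin{proof}
Call $\omega\in\Omega$ {\bf active} if it switches at some time for $Z$ and at some time for $\check Z$. Only active elements contribute to $\Psi$. If the interval of $\omega$ meets $(-K,K)$, we call $\omega$ {\bf central}. Otherwise, the level of $\omega$ is the level of its endpoint nearest to $0$. An element of level $(j,i)$ is translated until time $\tau^j_i$, and it does not switch before that time.

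\medskip
{\bf Step 1: central elements.} The expected number of active elements with an endpoint in $C$ is at most $c\sum_{x\in C}G_0(x)\check G_0(x)$, which is finite by Lemma \ref{lm:tail}.

The interval of any other central element $\omega$ contains $0$, say $\omega(u)=0$ with $u\in[0,1]$. If $\omega$ is active, then $Z_k\omega=f$ and $\check Z_l\omega=f'$ for some $k,l\ge0$ and some $f,f'\in\cF$. It follows that $Z_k(0)=f(u)$ and $\check Z_l(0)=f'(u)$. The pair $(k,f)$ determines $\omega$. So, writing $\gamma(y)=\sum_k\P[Z_k(0)=y]$, the expected number of such elements is at most
$$\sum_{f,f'\in\cF}\ \sum_{u\in[0,1]}\gamma(f(u))\,\check\gamma(f'(u))\le(\#\cF)^2\,\|\one_C\gamma\|\,\|\one_C\check\gamma\|.$$
This is finite, because $\one_C\gamma$ is a row of the bounded operator $\one_CG\one_C$. Central elements therefore contribute $O(1)$ to $\Psi$ in $L^1$.

\medskip
{\bf Step 2: late switches.} For $t\ge0$, let $\zeta^j_i(t)$ be the number of active elements of level $(j,i)$ that switch for $Z$ at a time $\ge\tau^j_i+t$, or for $\check Z$ at a time $\ge\check\tau^j_i+t$. Then
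$$\zeta^j_i(t)\le\#\cF\sum_{x\text{ of level }(j,i)}\big(L_t(x)\check L_0(x)+L_0(x)\check L_t(x)\big).$$
By independence, Cauchy--Schwarz and \eqref{eq:level},
\begin{equation}\label{eq:late}
\E\zeta^j_i(t)\le c\,\P[\tau^j_i<\infty]\,\P[\check\tau^j_i<\infty]\,(1+t)^{-1/3}.
\end{equation}
Note that $\zeta^j_i(0)$ counts all active elements of level $(j,i)$. If $j\notin J$, one of the walks $S^j,\check S^j$ has negative drift, so the right side of \eqref{eq:late} is summable in $i$. Such a side contributes $O(1)$ to $\Psi$ in $L^1$.

From now on we fix $j\in J$ and drop it from the notation. All the times $\tau_i$ and $\check\tau_i$ are almost surely finite.

\medskip
{\bf Step 3: truncation.} Let $\psi_i$ be the contribution of level $i$ to $\Psi$. For $t\ge1$, define
$$\eta_i(t)=2\,\#\big\{\omega\text{ of level }i:\ \omega\in D(\check Z_{\check\tau_i+t})\cap D(Z_{\tau_i+t})\big\}.$$
At most $t\,\#\cF$ elements switch during $[\tau_i,\tau_i+t)$. Hence $\eta_i(t)\le ct$ and $\psi_i\le ct+2\zeta_i(t)$.

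If $i>N$ then $\psi_i=0$. The steps of $S$ are at most $K$, so
\begin{equation}\label{eq:ladder}
\tau_i+t\le\tau_{i+K(t+1)},\qquad \check\tau_i+t\le\check\tau_{i+K(t+1)}.
\end{equation}
For $i\le N-K(t+1)$ we thus have $\tau_i+t\le m$ and $\check\tau_i+t\le n$, and therefore $|\psi_i-\eta_i(t)|\le2\zeta_i(t)$. Altogether, on $\cG$,
\begin{equation}\label{eq:trunc}
\Big|\sum_{i\ge0}\psi_i-\sum_{i=0}^N\eta_i(t)\Big|\le ct^2+2\sum_{i=0}^\Lambda\zeta_i(t).
\end{equation}

\medskip
{\bf Step 4: a law of large numbers along the levels.} The overshoots $o_i=S_{\tau_i}-i$ form a Markov chain on $\{0,\dots,K-1\}$. From a positive state it moves down by one. From $0$ it jumps to an independent copy of $S_{\tau_1}-1$.

This last variable vanishes with positive probability. Indeed, some sequence of possible steps of $S$ has sum $1$, and we may put its non-positive steps first. So from every initial state the chain converges exponentially fast to a law $\pi$ with $\pi(0)>0$. The same is true of $(\check o_i)$, with a limit $\check\pi$.

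Let $\mathcal H_i$ be the $\sigma$-field generated by $Z$ up to time $\tau_i$ and by $\check Z$ up to time $\check\tau_i$. The translation by $i$ towards the origin is a bijection from the elements of level $i$ to those of level $0$, and it preserves membership in $\cM$. By the strong Markov property,
$$\E[\eta_i(t)\mid\mathcal H_i]=w_t(o_i,\check o_i)$$
for a function $w_t$ that does not depend on $i$ and satisfies $0\le w_t\le ct$. Let $\kappa(t)$ be the mean of $w_t$ under $\pi\otimes\check\pi$. Then
$$\big|\E[\eta_{i+l}(t)\mid\mathcal H_i]-\kappa(t)\big|\le cte^{-l/c}.$$
By \eqref{eq:ladder}, $\eta_i(t)$ is $\mathcal H_{i+K(t+1)}$-measurable. Expanding the square, we find that $V_k=\sum_{i=0}^k(\eta_i(t)-\kappa(t))$ satisfies $\E V_k^2\le c(k+1)t^3$.

Apply this bound to the multiples of $\lceil\Lambda^{2/3}\rceil$ in $[0,\Lambda]$, of which there are at most $c\Lambda^{1/3}$. Between them, use $|V_{k+1}-V_k|\le ct$. We get
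\begin{equation}\label{eq:lln}
\E\max_{k\le\Lambda}|V_k|\le c\Lambda^{2/3}t^{3/2}.
\end{equation}

\medskip
{\bf Step 5: the constant.} For $t'\ge t$ we have $|\eta_i(t)-\eta_i(t')|\le2\zeta_i(t)$. Take expectations, let $i\to\infty$ and use \eqref{eq:late}. This shows that $\kappa=\lim_{t\to\infty}\kappa(t)$ exists and that
\begin{equation}\label{eq:kappa}
|\kappa(t)-\kappa|\le ct^{-1/3}.
\end{equation}

To see that $\kappa>0$, let $\omega=(e,0)$, where $e$ is affine onto $[-K-2,-K]$ if $j=1$, and onto $[K,K+2]$ if $j=2$. This element has level $0$ and is not in $\cM$. Since $F$ is transitive on $\mathcal E$, either walk carries $\omega$ with positive probability to the element $\omega_+$ of Lemma \ref{lm:quiet}. With positive probability it never switches afterwards. So $\P[\omega\in D(Z_t)]$ and $\P[\omega\in D(\check Z_t)]$ are bounded below for large $t$. As
$$\kappa(t)\ge\pi(0)\check\pi(0)\,w_t(0,0)\ge2\pi(0)\check\pi(0)\,\P[\omega\in D(Z_t)]\,\P[\omega\in D(\check Z_t)],$$
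we conclude that $\kappa>0$.

Finally, \eqref{eq:late}, \eqref{eq:trunc}, \eqref{eq:lln} and \eqref{eq:kappa} give
$$\Big\|\sum_{i\ge0}\psi_i-\kappa N\Big\|_1\le c\big(t^2+\Lambda t^{-1/3}+\Lambda^{2/3}t^{3/2}\big).$$
For $t=\lceil r^{1/20}\rceil$ the right side is at most $c\Lambda r^{-1/60}$. Adding the contributions from Steps 1 and 2 finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:dev}]
Put $Y=\Psi-\sum_{j\in J}\kappa_jN_j$. By Lemmas \ref{lm:four} and \ref{lm:one}, $\|Y\|_4\le c\Lambda$ and $\|Y\|_1\le c\Lambda r^{-1/60}$. H\"older's inequality gives
$$\|Y\|_2\le\|Y\|_1^{1/3}\|Y\|_4^{2/3}\le c\Lambda r^{-1/180}\le cr^{1/2-1/200}.\qedhere$$
\end{proof}

\section{The remainder and linear progress}\label{sec:rem}

\begin{lm}\label{lm:rem}
For $j=1,2$ we have $\E[\rho_j(Z_n)^2]=o(n)$.
\end{lm}

\begin{proof}
We treat $j=1$; the other case is its mirror image. Let $z_i=-K-i$ be the integer of level $(1,i)$. If $i>M^1_n$, then $Z_n$ is an integer translation on $(-\infty,z_i]$ and $Z_nz_i<0$. So $z_i$ is not in the interior of the support of the diagram of $Z_n$. Consequently
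\begin{equation}\label{eq:rho}
\rho_1(Z_n)\le K+\#\{0\le i\le M^1_n:\ Z_nz_i\in\Z_-\}\le K+1+M^1_n.
\end{equation}
If $d_1<0$, the right side is bounded in $L^2$. If $d_1>0$, apply the same bound to $Z_n^{-1}$, which has the law of $\check Z_n$.

Suppose that $d_1=0$. Let $\Lambda=\lceil\sqrt n\log n\rceil$ and $t=\lceil n^{1/20}\rceil$. Then $\P[M^1_n>\Lambda]\le cn^{-10}$. If $Z_nz_i\in\Z_-$, then by recurrence of $S^1$ there is almost surely a time $k\ge n$ at which $Z_kz_i$ is an integer in $(-K,0]$, hence lies in $B$. By Lemma \ref{lm:tail},
$$\P[\tau^1_i+t\le n,\ Z_nz_i\in\Z_-]\le\sup_{x\in C}G_t(x)\le ct^{-1/3}.$$
By \eqref{eq:ladder}, at most $K(t+1)$ of the indices $i\le M^1_n$ have $\tau_i^1+t>n$. The first inequality in \eqref{eq:rho} now gives $\E\rho_1(Z_n)\le c(t+\Lambda t^{-1/3})$. Using the second one as well,
$$\E[\rho_1(Z_n)^2]\le c\Lambda(t+\Lambda t^{-1/3})=o(n).\qedhere$$
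\end{proof}

Linear progress is known from \cite{Kai}. Here is a direct proof of the form we need.

\begin{lm}\label{lm:speed}
We have $\liminf_n\E[q(Z_n)]/n>0$.
\end{lm}

\begin{proof}
Take $\omega_\pm$ from Lemma \ref{lm:quiet}, and choose $b$ with $\P[Z_b\omega_-=\omega_+]>0$. For $0\le k\le n-b$, consider the following three events:
\begin{itemize}
\item $\omega_-$ does not switch under the successive steps $X_k^{-1},\dots,X_1^{-1}$;
\item $X_{k+b}\cdots X_{k+1}\,\omega_-=\omega_+$;
\item $\omega_+$ does not switch under the successive steps $X_{k+b+1},\dots,X_n$.
\end{itemize}
They are independent, and their probabilities are bounded below uniformly in $k$ and $n$. When all three occur, $Z_k^{-1}\omega_-$ belongs to $D(Z_n)$ and its first switch takes place in $[k,k+b)$. A given element of $D(Z_n)$ therefore arises in this way for at most $b$ values of $k$. Taking expectations proves the lemma.
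\end{proof}

\part{Conclusions}\label{part:concl}

\section{The limit law}

We can now give the full statement, which contains Theorem \ref{theo:intro}. Recall that $J$ is the set of $j\in\{1,2\}$ for which $\varphi_j(X_1)$ has mean zero.

\begin{theo}\label{theo:main}
Let $\mu$ be a finitely supported probability measure whose support generates $F$ as a semigroup. There exist $\ell>0$, constants $\kappa_j>0$ for $j\in J$, and a Brownian motion $(W_0,W_1,W_2)$ whose last two coordinates have the covariance of $(\varphi_1(X_1),\varphi_2(X_1))$, such that the following hold.
\begin{enumerate}
\item In law, and with convergence of the first two moments,
$$\frac{|Z_n|-\ell n}{\sqrt n}\ \longrightarrow\ \xi=W_0(1)+\sum_{j\in J}\kappa_j\max_{[0,1]}W_j.$$
In particular
$$\E|Z_n|=\ell n+\sqrt{2n/\pi}\,\sum_{j\in J}\kappa_j\|\varphi_j(X_1)\|_2+o(\sqrt n).$$
\item The variable $\xi$ is not constant. It is Gaussian if and only if $J=\emptyset$.
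\item If $\mu$ is symmetric, then
$$\xi=\sigma\mathcal N+\sum_{j=1}^2\frac{\kappa_j}2\Big(2\max_{[0,1]}W_j-W_j(1)\Big),$$
where $\sigma>0$ and $\mathcal N$ is a standard Gaussian variable independent of $(W_1,W_2)$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $R$ be the functional of Theorem \ref{theo:dev}. By Proposition \ref{prop:length},
$$|Z_n|=R_n+\sum_{j\in J}\kappa_jM_n^j+2\rho_1(Z_n)+2\rho_2(Z_n).$$
The last two terms are $o(\sqrt n)$ in $L^2$, by Lemma \ref{lm:rem}. Apply Proposition \ref{prop:clt} to $R$ and $(S^1,S^2)$. For $j\in J$ the walk $S^j$ is centred with bounded steps. So $M^j_n/\sqrt n$ converges to $\max_{[0,1]}W_j$, jointly with $(R_n-\ell n)/\sqrt n$, and it is bounded in $L^4$ by Doob's inequality. This proves (1). Lemma \ref{lm:speed} gives $\ell>0$.

Next put
$$R'_n=q(Z_n)-\sum_{j\in J}\frac{\kappa_j}2\,(2M^j_n-S^j_n).$$
Then $(R'_n-\ell n)/\sqrt n$ converges in law to $W'(1)$, where $W'=W_0+\sum_{j\in J}\frac{\kappa_j}2W_j$. Choose $b$ with $0<\P[Z_b=id]<1$. Deleting the null blocks of length $b$ leaves the endpoint of the walk unchanged, and it changes each running maximum by at most $Kb$. By Lemma \ref{lm:nondeg}, $\sigma^2=\operatorname{Var}W'(1)>0$. If $J=\emptyset$, then $\xi=W'(1)$ is a non-degenerate Gaussian variable. If $J\ne\emptyset$, Lemma \ref{lm:nongauss} applies. This proves (2).

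Finally, let $\mu$ be symmetric, so that $J=\{1,2\}$. The map $(X_1,\dots,X_n)\mapsto(X_n^{-1},\dots,X_1^{-1})$ preserves the law of the increments. It replaces $Z_n$ by $Z_n^{-1}$, $S^j_n$ by $-S^j_n$, and $M^j_n$ by $M^j_n-S^j_n$. Hence it fixes $R'_n$, and $\operatorname{Cov}(R'_n,S^j_n)=0$. By uniform integrability, the Brownian motion $W'$ is uncorrelated with $W_1$ and $W_2$, so it is independent of them. This proves (3).
\end{proof}

\end{document}
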